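\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\def\d{\mathrm{d}}

\begin{document}

\title{Convergent Jacobian-Free Variational Method for Connecting Orbits between Equilibria, Periodic Orbits and Invariant Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connecting orbits carry a chaotic system from one invariant solution to another. The Jacobian-free variational method of Ashtari and Schneider computes them between equilibria, without a proof of convergence. We construct a Jacobian-free method whose end states may be normally hyperbolic equilibria, periodic orbits or quasi-periodic tori. It applies to a class of equations that includes the three-dimensional Navier--Stokes equations with no-slip walls. The method minimizes an exponentially weighted residual by Sobolev gradient descent, with the asymptotic phases as unknowns. We prove that every run either converges or escapes to infinity, and that every run started near a connecting orbit converges to a connecting orbit. No transversality is assumed. For the discretized method, the number of iterations is bounded independently of the resolution, and the temporal error is $O(e^{-c\sqrt M})$ with $M$ modes, even at degenerate connections. At transverse connections the iteration converges geometrically. For uniformly hyperbolic connections, the bounds on the convergence radius and the iteration count are polynomial in the transit time. If the destination is attracting, the cost function has no spurious critical points.
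\end{abstract}

\maketitle

\begin{quotation}
Many of the invariant solutions that organize turbulence depend on time. An orbit connecting two of them keeps oscillating at both ends, with phases that are not known in advance. We show how to find such orbits by deforming a trial curve, without time marching, Floquet vectors or Jacobian matrices, and we prove when and how fast the deformation converges.
\end{quotation}

\section{Introduction}

Spatiotemporal chaos is commonly described through unstable invariant solutions and the orbits that connect them \cite{Kawahara}. The relevant solutions are often time dependent. In plane Couette flow, for instance, bursting has been related to an orbit homoclinic to a periodic solution \cite{vanVeen}. Computing such an orbit means solving a boundary value problem on an infinite time interval.

Shooting methods look for one state on the orbit, by scanning an unstable manifold \cite{CDS} or by optimization \cite{Farano}. They amplify errors exponentially with the transit time. Boundary value methods instead truncate the orbit and impose conditions built from the stable and unstable subspaces of the end states. Their error analysis is well developed for ordinary differential equations with stationary or periodic end states, under transversality conditions \cite{Beyn,Pampel,Dieci}. Particular degeneracies have been analyzed for maps \cite{BHKZ}, and connections between tori have been computed from invariant manifolds in celestial mechanics \cite{Barcelona}. Cadiot \cite{Cadiot} recently validated a transverse orbit homoclinic to a periodic solution of two-dimensional Kolmogorov flow. That proof starts from an accurate candidate and uses a parameterized unstable manifold and adjoint Floquet functions.

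Variational methods deform a whole curve until it solves the equation \cite{Lan,Dong}. Building on Refs.~\onlinecite{Farazmand,Azimi}, Ashtari and Schneider \cite{AS} gave a Jacobian-free method of this type for connections between equilibria and demonstrated it on the Kuramoto--Sivashinsky equation (KSE). They left open two extensions: to periodic orbits and tori as end states, and to the wall-bounded Navier--Stokes equations (NSE). Later work treats other invariant solutions of wall-bounded flows \cite{ASwall,Burton} and long periodic orbits \cite{Lasagna}. Convergence is a real issue for such methods, because minimizing a residual need not produce a solution \cite{ETO}. We know of no convergence theorem for adjoint-based descent on connecting curves, even between equilibria.

We give a method that covers both extensions, and we prove that it converges. In contrast to the boundary value analyses above, the method uses no stable or unstable subspaces, and its convergence requires no nondegeneracy of the connection. Several ingredients are known. Exponential weights and asymptotic phases appear in Refs.~\onlinecite{Pampel,Cadiot}, and our ansatz is a far-field/core decomposition \cite{Lloyd}. Sobolev gradients and space-time preconditioners appear in Refs.~\onlinecite{Neuberger,Farazmand,Yang}. The linear analysis follows the theory of exponential dichotomies \cite{Henry,Palmer}, and the passage from a gradient inequality to convergence follows Refs.~\onlinecite{Simon,Absil}. The new steps are to show that the weighted cost has the compactness this passage needs, and to obtain gradient inequalities that are uniform in the resolution or explicit in the transit time.

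Section~\ref{sec:method} defines the cost function, and Sec.~\ref{sec:descent} gives the descent and its convergence. Section~\ref{sec:discrete} treats the discretization, Sec.~\ref{sec:appl} covers the KSE and the NSE, and Sec.~\ref{sec:summary} concludes. The proofs are in the appendices.

\section{Weighted variational method for connecting orbits}
\label{sec:method}

\subsection{Governing equation and end states}

Let $H$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $A$ be a positive self-adjoint operator with compact inverse. We write $V=D(A^{1/2})$ and $W=D(A)$, with norms $|v|_1=|A^{1/2}v|$ and $|v|_2=|Av|$. The governing equation is
\begin{equation}\label{eq:gov}
u_t=f(u)=-Au+f_0+Fu+B(u,u),
\end{equation}
where $f_0\in H$, $F$ is linear, $B$ is bilinear, and
\begin{equation}\label{eq:B}
|Fv|\le C|v|_1,\qquad |B(u,v)|\le C|u|_1|v|_1^{1/2}|v|_2^{1/2}.
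\end{equation}
With $\tilde B(u,v)=B(u,v)+B(v,u)$, we have $Df(u)=-A+F+\tilde B(u,\cdot)$. The positive constants $c,C$ may change from line to line.

For an interval $I$, put $Y(I)=L^2(I;H)$ and $Z(I)=H^1(I;H)\cap L^2(I;W)$, with
\[
\|z\|_{Z(I)}^2=\int_I\big(|z_s|^2+|z|_2^2\big)\,\d s .
\]
We omit $I$ when $I=\R$. A solution is understood to lie in $Z(I)$ for every bounded $I$.

Let $u$ be a solution with $\sup_t|u|_2\le c_0$, and let $\Phi(t,s)$ be the propagator of $v_t=Df(u)v$ on $V$. We say that $u$ has a \emph{splitting} with constants $c_0,\lambda>0$ if there are complementary projections $P_{\rm s}(t),P_{\rm c}(t),P_{\rm u}(t)$ of $V$, bounded by $c_0$ and commuting with $\Phi$, with two properties. First, $\Phi$ is invertible between the ranges of $P_{\rm u}$, and
\begin{equation}\label{eq:split}
\|\Phi(t,s)P_{\rm s}(s)\|+\|\Phi(s,t)P_{\rm u}(t)\|\le c_0e^{-\lambda(t-s)},\qquad t\ge s.
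\end{equation}
Second, the range of $P_{\rm c}$ is spanned by solutions $E=(E_1,\dots,E_d)$ of the linearized equation, with $|E(t)\xi|_1\ge|\xi|/c_0$ and $|E(t)\xi|_2\le c_0|\xi|$ for all $\xi\in\R^d$. These are the \emph{neutral modes}.

The end states are the images $\mathcal T_\pm$ of real-analytic embeddings
\[
K_\pm:(\R/2\pi\mathbb Z)^{d_\pm}\to W,\qquad DK_\pm\,\omega_\pm=f(K_\pm),\qquad \omega_\pm\in\R^{d_\pm}.
\]
Equilibria have $d=0$, and periodic orbits have $d=1$. Group orbits of equilibria, travelling waves and relative periodic orbits in periodic domains also have this form. No arithmetic condition is placed on $\omega_\pm$. For phases $\theta=(\theta_-,\theta_+)$, set
\[
k_\pm(s)=K_\pm(\theta_\pm+\omega_\pm s),\qquad E_\pm(s)=DK_\pm(\theta_\pm+\omega_\pm s).
\]
Our standing assumption is \emph{normal hyperbolicity}: every $k_\pm$ has a splitting with constants $c_0,\lambda$ and neutral modes $E_\pm$, and the projections are norm-continuous functions of the point on the torus. The projections are used only in the proofs.

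A \emph{connecting orbit} is a solution on $\R$ whose distance in $V$ from $\mathcal T_\pm$ tends to zero as $t\to\pm\infty$. If $\mathcal T_-=\mathcal T_+$, the trajectories on the torus count as trivial connections.

\subsection{Connecting curves and cost function}

Fix any $\gamma\in(0,\lambda)$ and any $\ell\ge1$. The number $2\ell$ represents the expected transit time. Define
\[
\chi_\pm(s)=\tfrac12\big[1+\tanh\gamma(\pm s-\ell)\big],\qquad w(s)=1+e^{-\gamma\ell}\cosh\gamma s .
\]
The unknown is $p=(\theta,z)$ in the Hilbert space $X=\R^{d_-+d_+}\times Z$. It represents the curve
\begin{equation}\label{eq:ansatz}
u=U_\theta+z/w,\qquad U_\theta=\chi_-k_-+\chi_+k_+ .
\end{equation}
The distance in $X$ controls the distance between curves in $V$, uniformly in $s$. The weighted residual and the cost are
\begin{equation}\label{eq:R}
R(p)=w\,[u_s-f(u)]=L_\theta z+b_\theta-w^{-1}B(z,z),\qquad J(p)=\tfrac12\|R(p)\|_Y^2,
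\end{equation}
where
\[
L_\theta=\partial_s-w'/w-Df(U_\theta),\qquad b_\theta=w\,[\partial_sU_\theta-f(U_\theta)].
\]
As $s\to\pm\infty$, the difference $U_\theta-k_\pm$ and its derivative are $O(e^{-2\gamma|s|})$ in $W$. Hence $|b_\theta(s)|\le Ce^{-\gamma|s|}$. This bound, and the boundedness of $U_\theta$, $1/w$ and $w'/w$, persist for complex $s$ and $\theta$ with small imaginary parts. With the bilinear estimate \eqref{eq:bil} below, it follows that $R:X\to Y$ is analytic. It is also $2\pi$-periodic in $\theta$.

The weight has two purposes. The first concerns the neutral modes. Suppose $w=1$ and $d_+\ge1$, and let $\phi$ be a bump function supported in $(1,2)$. The variations $n^{-1/2}\phi(s/n)E_+(s)\xi$ of a connection have norm of order one and tend weakly to zero, while their linearized residual is $O(1/n)$. Without the weight, the linearization is therefore not Fredholm. The second purpose is that the factor $w^{-1}$ in Eq.~\eqref{eq:R} makes the nonlinear term compact on the infinite time axis.

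\section{Adjoint-based minimization and its convergence}
\label{sec:descent}

The partial derivatives of the residual are
\begin{align}
\Lambda:=D_zR&=\partial_s-w'/w-Df(u),\label{eq:Lam}\\
\partial_{\theta_\pm}R&=w\chi_\pm'E_\pm-\tilde B\big(w\chi_\pm(u-k_\pm),E_\pm\big).\label{eq:dtheta}
\end{align}
We take the gradient $\nabla J=DR^*R$ in the inner product of $X$. Its phase components are $\langle R,\partial_{\theta_\pm}R\rangle_Y$. Its field component $G\in Z$ is determined by
\begin{equation}\label{eq:G}
\int\big[(G_s,y_s)+(AG,Ay)\big]\,\d s=\int(R,\Lambda y)\,\d s\qquad\text{for all }y\in Z.
\end{equation}
The only operator to be inverted is $-\partial_s^2+A^2$, which does not depend on the curve. We iterate
\begin{equation}\label{eq:iter}
p_{k+1}=p_k-\tau_k\nabla J(p_k),
\end{equation}
where $\tau_k$ is the largest of $1,\frac12,\frac14,\dots$ for which
\begin{equation}\label{eq:armijo}
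J(p_{k+1})\le J(p_k)-\tfrac12\tau_k\|\nabla J(p_k)\|^2 .
\end{equation}

We call a zero $p_*$ of $J$ \emph{transverse} if $DR(p_*)$ is onto, which is the usual analytic form of transversality \cite{Palmer}. We call it \emph{regular} if the nearby zeros form a $C^1$ submanifold of dimension $\dim\ker DR(p_*)$. Transverse zeros are regular by the implicit function theorem. Families of connections are allowed, and no phase condition is imposed.

\begin{theorem}\label{thm:main}
Let the end states be normally hyperbolic.
\begin{enumerate}
\item[(a)] Equation~\eqref{eq:ansatz} is a bijection from the zeros of $J$, with $\theta$ taken modulo $2\pi$, onto the connecting orbits.
\item[(b)] For every $p_0\in X$, either $\|z_k\|_Z\to\infty$ or $p_k$ converges in $X$ to a critical point of $J$.
\item[(c)] For every $\rho>0$ there are $\delta,C>0$ and $\alpha\in(0,\frac12]$ with the following property. If $\|z_0\|_Z\le\rho$ and $J(p_0)\le\delta$, then $p_k$ converges to a zero $p_\infty$, and
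\[
\|p_k-p_\infty\|\le CJ(p_k)^\alpha\qquad(k\ge0).
\]
The convergence is geometric if $p_\infty$ is regular or $\alpha=\frac12$. Otherwise the error is $O(k^{-\alpha/(1-2\alpha)})$.
\item[(d)] If $\mathcal T_+$ is attracting, meaning that $P_{\rm u}=0$ on it, then every critical point of $J$ is a transverse zero. Every run that does not escape then converges geometrically to a connecting orbit.
\end{enumerate}
\end{theorem}

The escape alternative in (b) cannot be removed. Consider
\[
\dot u_1=u_1(1-u_1-2u_2),\qquad \dot u_2=u_2(1-u_2-2u_1),
\]
with the sinks $(1,0)$ and $(0,1)$ as end states. No orbit leaves a sink, so by (d) every run escapes. The example also shows that the unweighted descent need not reach a fixed point, contrary to a statement in the preprint of Ref.~\onlinecite{AS}. At a fixed point the residual would solve $r_s=-Df(u)^{\mathsf T}r$ and vanish at $+\infty$. Since $Df(u)$ tends to a stable matrix, this forces $r=0$, which is impossible.

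One motivation for variational methods is that they avoid the exponential error growth of shooting. The next theorem makes this quantitative.

\begin{theorem}\label{thm:long}
Let $u_*$ be a connecting orbit, represented by $p_*$, that has a splitting with constants $c_0,\lambda$ and neutral modes $E$. Suppose that, for matrices $\Gamma_\pm$ of norm at most $c_0$,
\begin{equation}\label{eq:transit}
|u_*-k_\pm|_2+|E-E_\pm\Gamma_\pm|_2\le c_0e^{-\lambda(|s|-\ell)}\qquad\text{for }\pm s\ge\ell .
\end{equation}
There are $c,C>0$, depending only on $f,K_\pm,c_0,\lambda,\gamma$, such that every run with $\|p_0-p_*\|\le c\ell^{-2}$ converges to a zero $p_\infty$, with
\[
J(p_k)\le(1-c\ell^{-2})^kJ(p_0),\qquad \|p_k-p_\infty\|\le C\ell\,J(p_k)^{1/2}.
\]
\end{theorem}

The model case is a connection between periodic orbits within a uniformly hyperbolic set, where $E=\partial_su_*$ and $\Gamma_\pm=\omega_\pm$. If $P_{\rm u}\ne0$, single shooting across the transit amplifies some errors by at least $e^{2\lambda\ell}/c_0$. The descent needs $O(\ell^2)$ steps per digit.

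\section{Spectral discretization in time}
\label{sec:discrete}

The oscillating tails are contained in $U_\theta$, so only the localized field $z$ needs to be expanded. Let $T$ be a positive integer and $M=T^2$. Let $H_N\subset W$ be nested $N$-dimensional spaces whose union is dense in $W$. The discrete space $X_h\subset X$ consists of the pairs $(\theta,z)$ with
\begin{equation}\label{eq:sine}
z(s)=\sum_{m=1}^M\hat z_m\sin\mu_m(s+T),\qquad \mu_m=\frac{m\pi}{2T},\qquad \hat z_m\in H_N,
\end{equation}
for $|s|\le T$, and $z=0$ elsewhere. Errors are still measured on the entire time axis.

The discrete cost $J_h$ is obtained by applying the $2T$-point Gauss--Legendre rule to $\frac12|R|^2$ on each of the $2T$ unit intervals of $[-T,T]$. This uses $4M$ time sections. We assume that the end states and the spatial operations are evaluated exactly. The discrete method is Eqs.~\eqref{eq:iter} and \eqref{eq:armijo} for $J_h$ on $X_h$.

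The sine modes are orthogonal in $Z$, so the gradient requires one spatial Galerkin solve with $\mu_m^2+A^2$ per mode. For each of the $2T$ positions within a unit interval, the corresponding nodes are equally spaced. Folding $m$ modulo $4T$ and applying a fast Fourier transform therefore evaluates Eq.~\eqref{eq:sine} at all nodes in $O(M^{3/2}N)$ operations. Only $O(M)$ spatial fields are stored.

\begin{theorem}\label{thm:disc}
Let $p_*$ be any zero of $J$. There are $\alpha\in(0,\frac12]$, equal to $\frac12$ if $p_*$ is regular, a sequence $\eps_N\to0$, and constants $r_0,\eps_0,c,C>0$ independent of $M$ and $N$, such that the following holds. Suppose that
\[
\eps:=e^{-c\sqrt M}+\eps_N\le\eps_0,\qquad C\eps^{1/(1-\alpha)}\le\delta\le\tfrac12 .
\]
Then $X_h$ contains points within $r_0$ of $p_*$. From each of them, the discrete method reaches $J_h\le\delta$ in at most
\[
C\log(1/\delta)\ \text{ steps if }\alpha=\tfrac12,\qquad C\delta^{-(1-2\alpha)}\ \text{ steps if }\alpha<\tfrac12 .
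\]
The first iterate with $J_h\le\delta$ lies within $C\delta^\alpha$ of an exact zero of $J$.
\end{theorem}

The number $\eps_N$ is a spatial best-approximation error, defined in Eq.~\eqref{eq:epsN}. The attainable error is $O(\eps)$ at a regular connection and $O(\eps^{\alpha/(1-\alpha)})$ at any other. In both cases its temporal part decays exponentially in $\sqrt M$.

\section{Application to the Kuramoto--Sivashinsky and Navier--Stokes equations}
\label{sec:appl}

\subsection{Formulation for the KSE}

For $u_t=-uu_x-u_{xx}-u_{xxxx}$, let $H$ consist of the $L$-periodic square-integrable functions of zero mean. Take $A=\partial_x^4$, $F=-\partial_x^2$ and $B(u,v)=-\frac12(uv)_x$. Condition \eqref{eq:B} holds because $H^2$ is an algebra. Equation~\eqref{eq:G} is the weak form of
\[
(-\partial_s^2+\partial_x^8)G=-R_s-(w'/w)R-uR_x+R_{xx}+R_{xxxx},
\]
with the spatial mean of the right side removed. For $w=1$, the right side is the adjoint expression of Ref.~\onlinecite{AS}.

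The translates of a nonzero equilibrium form an end state with $d=1$ and $\omega=0$. It is normally hyperbolic if the translational eigenvalue is simple and is the only eigenvalue on the imaginary axis. The spectra reported for $L=22$ in Ref.~\onlinecite{AS} are of this type. The relative shift of the two equilibria, which was prescribed there, is now found by the descent.

For Fourier spaces $H_N$ one has $\eps_N\le Ce^{-cN}$ (Appendix~\ref{app:disc}). Accuracy $\eta$ therefore requires $O(\log^3(1/\eta))$ unknowns at any connection, and $O(\log(1/\eta))$ iterations at a regular one.

\subsection{Formulation for the wall-bounded NSE}

Let $\Omega$ be a smooth bounded three-dimensional domain, or a channel or pipe that is periodic in its unbounded directions. The flow is driven by a steady force or by steady tangential wall motion. Write the velocity as $u_b+u$, where $u_b$ is a smooth solenoidal field with the prescribed wall values. Let $H$ consist of the solenoidal $L^2$ fields with zero normal component at the walls, and let $\mathbb P$ be the orthogonal projection onto $H$. The NSE take the form \eqref{eq:gov} with
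\[
A=-\nu\mathbb P\Delta,\qquad Fv=-\mathbb P(u_b\cdot\nabla v+v\cdot\nabla u_b),\qquad B(u,v)=-\mathbb P(u\cdot\nabla v).
\]
Here $A$ is the no-slip Stokes operator, and $|\cdot|_1$, $|\cdot|_2$ are equivalent to the $H^1$ and $H^2$ norms \cite{Temam}. Condition \eqref{eq:B} follows from $|B(u,v)|\le\|u\|_{L^6}\|\nabla v\|_{L^3}$, Sobolev embedding and interpolation. Theorems~\ref{thm:main}--\ref{thm:disc} thus hold at every Reynolds number. Global regularity of the NSE is not assumed.

Since $R(s)\in H$, the right side of Eq.~\eqref{eq:G} is
\[
\iint R\cdot\Big[y_s-\frac{w'}{w}y-\nu\Delta y+(u_b+u)\cdot\nabla y+y\cdot\nabla(u_b+u)\Big]\,\d x\,\d s .
\]
No derivative falls on $R$, so the residual need not satisfy the no-slip condition, and no adjoint pressure operator has to be derived. Evaluating $R$ takes one application of $\mathbb P$, a Neumann problem, per time section. Because $G\in Z$, every iterate is solenoidal and satisfies the wall conditions.

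\section{Summary and concluding remarks}
\label{sec:summary}

We have extended Jacobian-free variational computation of connecting orbits to periodic and quasi-periodic end states and to wall-bounded flows. The descent converges near every connection, however degenerate. The discretized method has resolution-independent iteration bounds and root-exponential temporal accuracy.

The results are analytical, and we report no computations. The constants, including the threshold in Theorem~\ref{thm:main}(c), are not evaluated. They may be unfavorable at high Reynolds number, where preconditioners that retain advection perform better in practice \cite{Lasagna}. A poor initial curve may escape or, if the destination is unstable, approach a critical point of positive cost. End states that are not normally hyperbolic remain to be treated.

\appendix

\section{Linearized dynamics and asymptotic phases}

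For $|I|\ge1$, the space $Z(I)$ embeds in the bounded continuous $V$-valued functions, with a constant independent of $I$. Equation~\eqref{eq:B} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:bil}
\|B(z,y)\|_{Y(I)}^2+\|B(y,z)\|_{Y(I)}^2\le C\|z\|_{L^2(I;V)}\|z\|_{Z(I)}\|y\|_{Z(I)}^2 .
\end{equation}
Testing $v_s=Df(u)v+g$ with $Av$ gives
\[
\partial_s|v|_1^2+|v|_2^2\le C\big(1+|u|_1^4+|u|_1|u|_2\big)|v|_1^2+C|g|^2 .
\]
By Galerkin approximation and Gronwall's inequality, the linear initial value problem on $I_n=(n,n+1)$ has a unique solution, and
\begin{equation}\label{eq:energy}
\|v\|_{Z(I_n)}\le C\big(|v(n)|_1+\|g\|_{Y(I_n)}\big).
\end{equation}
The constant depends only on $f$ and a bound for $\|u\|_{Z(I_n)}$. By the implicit function theorem, solutions of Eq.~\eqref{eq:gov} near a given one on a bounded interval $I$ depend smoothly in $Z(I)$ on their initial values in $V$.

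\begin{lemma}\label{lem:lin}
Let $u$ have a splitting, and let $w>0$ be any weight with $|w'/w|\le\gamma$. For each $g\in Y$, the equation $v_s-Df(u)v=g/w$ has a solution $v=y/w+Ea$ with $a:\R\to\R^d$, $a(0)=0$ and
\[
\|y\|_Z+\|wa'\|_{L^2}\le C\|g\|_Y,\qquad C=C(f,c_0,\lambda,\gamma).
\]
Moreover, the operators $L^\pm=\partial_s\mp\gamma-Df(k_\pm):Z\to Y$ are invertible.
\end{lemma}

\begin{proof}
Let $h_n$ be the value at $n+1$ of the solution that vanishes at $n$. By Eq.~\eqref{eq:energy}, $w(n)|h_n|_1\le C\|g\|_{Y(I_n)}$. Write $P_{\rm c}h_n=E(n+1)\eta_n$, and put $a'=\eta_n$ on $I_n$. The field $v-Ea$ must solve the equation with forcing $g/w-Ea'$. Its values $v_n$ at the integers must therefore satisfy
\[
v_{n+1}=\Phi(n+1,n)v_n+(P_{\rm s}+P_{\rm u})h_n .
\]
This recursion is solved by
\[
v_n=\sum_{m<n}\Phi(n,m+1)P_{\rm s}h_m-\sum_{m\ge n}\Phi(n,m+1)P_{\rm u}h_m .
\]
Thus $w(n)|v_n|_1\le C\sum_me^{-(\lambda-\gamma)|n-m|}w(m)|h_m|_1$. Young's convolution inequality and Eq.~\eqref{eq:energy} give the stated bound.

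Now take $u=k_+$ and $w=e^{\gamma s}$. Then
\begin{equation}\label{eq:hardy}
w(s)|a(s)-a(+\infty)|\le C\int_s^\infty e^{-\gamma(t-s)}w(t)|a'(t)|\,\d t ,
\end{equation}
and the right side has $L^2$ norm at most $C\|g\|_Y$. Hence $z=y+wE_+(a-a(+\infty))$ belongs to $Z$ and solves $L^+z=g$. An element of $\ker L^+$ gives a homogeneous solution with $|v(s)|_1\le Ce^{-\gamma s}$ on $\R$. Its stable and unstable parts vanish by Eq.~\eqref{eq:split}, since $\gamma<\lambda$. Its neutral part $E_+\xi$ vanishes because $v(s)\to0$ as $s\to+\infty$. For $L^-$, use $w=e^{-\gamma s}$ and $a(-\infty)$.
\end{proof}

Inequality \eqref{eq:hardy} also holds for the weight of Sec.~\ref{sec:method} when $s\ge\ell$, with $C$ independent of $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
A zero of $J$ gives a connecting orbit. The orbit determines $\theta$ modulo $2\pi$, because distinct trajectories of a linear torus flow stay apart. It remains to show that every connecting orbit $u$ has the form \eqref{eq:ansatz}. We give the classical cone argument, treating either end and dropping the sign.

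Fix $\lambda'\in(\gamma,\lambda)$ and an integer $t_0$ so large that $q=c_0e^{-\lambda t_0}$ satisfies $2q\le e^{-\lambda't_0}$. For $n$ far toward the chosen end, write $u(nt_0)=K(\vartheta_n)+v_n$, where $K(\vartheta_n)$ is a nearest point in $V$. Put $\mathsf s_n=|P_{\rm s}(\vartheta_n)v_n|_1$ and $\mathsf u_n=|P_{\rm u}(\vartheta_n)v_n|_1$. Since $v_n$ is orthogonal to the tangent space,
\[
|v_n|_1\le\mathsf s_n+\mathsf u_n\le2c_0|v_n|_1 .
\]
Smooth dependence on initial values and the embedding property give $\Delta_n:=\vartheta_{n+1}-\vartheta_n-\omega t_0=O(|v_n|_1)$ and
\[
v_{n+1}=\Phi v_n-DK(\vartheta_n+\omega t_0)\Delta_n+O(|v_n|_1^2),
\]
where $\Phi$ is the time-$t_0$ propagator starting at $K(\vartheta_n)$. By continuity of the projections,
\[
\mathsf s_{n+1}\le q\,\mathsf s_n+o(\mathsf s_n+\mathsf u_n),\qquad \mathsf u_{n+1}\ge q^{-1}\mathsf u_n-o(\mathsf s_n+\mathsf u_n).
\]
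For large $|n|$, the inequality $\mathsf u_n\ge\mathsf s_n$ therefore implies $\mathsf u_{n+1}\ge\mathsf u_n/(2q)\ge\mathsf s_{n+1}$. The inequality $\mathsf u_n\le\mathsf s_n$ implies $\mathsf s_{n+1}\le2q\,\mathsf s_n$.

At $+\infty$, one index with $\mathsf u_n>\mathsf s_n$ would force $\mathsf u_n$ to grow. At $-\infty$, one index with $\mathsf s_n>\mathsf u_n$ would force the same inequality at all earlier indices, and $\mathsf s_n$ would grow backward in time. Both contradict $v_n\to0$. The opposite inequalities hold, and they give $|v_n|_1\le C(2q)^{|n|}$.

Summing the $\Delta_n$ shows that $\vartheta_n-n\omega t_0$ converges to a phase at the same rate. With these phases, $\|u-k_\pm\|_{Z(I_n)}\le Ce^{-\lambda'|n|}$ as $n\to\pm\infty$. Hence $w(u-U_\theta)\in Z$.
\end{proof}

\section{Convergence of the descent}

\begin{lemma}\label{lem:comp}
At every $p\in X$, the operators $\Lambda$ and $DR$ and the Hessian of $J$ are Fredholm. If $z_n$ is bounded and $\nabla J(\theta_n,z_n)\to0$, then a subsequence of $(\theta_n,z_n)$ converges, with phases taken modulo $2\pi$.
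\end{lemma}

\begin{proof}
Let $y_n\rightharpoonup0$ in $Z$. By the Aubin--Lions lemma, $y_n\to0$ in $L^2(I;V)$ for every bounded $I$. We use Eq.~\eqref{eq:bil} on $I$ and the smallness of $w^{-1}$ outside $I$ to obtain
\begin{equation}\label{eq:weak}
\|w^{-1}B(y_n,\cdot)\|_{Z\to Y}+\|w^{-1}B(\cdot,y_n)\|_{Z\to Y}\to0 .
\end{equation}
The same argument shows that $y\mapsto S(s)y(s)$ is compact from $Z$ to $Y$ if $|S(s)v|\le\eta(s)|v|_1^{1/2}|v|_2^{1/2}$, where $\eta$ is bounded and vanishes at both infinities.

The difference $L_\theta-L^\pm$ obeys such a bound with $\eta(s)\to0$ as $s\to\pm\infty$. With $\psi_\pm=(1\pm\tanh s)/2$, the operators $L_\theta\psi_\pm-\psi_\pm L^\pm$ and $\psi_\pm L_\theta-L^\pm\psi_\pm$ are therefore compact. So $\sum_\pm\psi_\pm(L^\pm)^{-1}$ and $\sum_\pm(L^\pm)^{-1}\psi_\pm$ are right and left inverses of $L_\theta$ modulo compact operators, and $L_\theta$ is Fredholm. By Eq.~\eqref{eq:weak}, so is $\Lambda=L_\theta-w^{-1}\tilde B(z,\cdot)$, and hence so is $DR$.

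The $zz$ block of the Hessian is $\Lambda^*\Lambda$ plus the operator associated with the form $-\langle R,w^{-1}\tilde B(\cdot,\cdot)\rangle_Y$. The latter is compact by Eq.~\eqref{eq:weak}. The other blocks have finite rank.

For the last claim, pass to a subsequence with $\theta_n\to\theta$ and $y_n=z_n-z\rightharpoonup0$. Let $\Lambda=D_zR(\theta,z)$. Equation~\eqref{eq:weak} gives $D_zR(\theta_n,z_n)\to\Lambda$ in norm and $R(\theta_n,z_n)=R(\theta,z)+\Lambda y_n+o(1)$. Thus
\[
o(1)=\langle\nabla_zJ(\theta_n,z_n),y_n\rangle_Z=\|\Lambda y_n\|_Y^2+o(1).
\]
Since $\Lambda$ is Fredholm and $y_n\rightharpoonup0$, it follows that $y_n\to0$.
\end{proof}

We use the {\L}ojasiewicz--Simon inequality in the following form \cite{Simon,Feehan}. Let $J$ be real analytic on a Hilbert space, with Fredholm Hessian at a critical point $p_*$. Then there are $\kappa>0$, $r\in(0,\frac12]$ and $\alpha\in(0,\frac12]$ such that
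\begin{equation}\label{eq:LS}
\|\nabla J(p)\|\ge\kappa|J(p)-J(p_*)|^{1-\alpha}\qquad\text{for }\|p-p_*\|\le r .
\end{equation}
By Lemma~\ref{lem:comp}, this applies at every critical point of our cost.

At a regular zero we may take $\alpha=\frac12$. To see this, let $\hat p$ be a zero nearest to $p$, and put $v=p-\hat p$. Then $v$ is normal to the manifold of zeros at $\hat p$, and the tangent space there tends to $\ker DR(p_*)$ as $p\to p_*$. Since $DR(p_*)$ has closed range, $\|DR(p_*)v\|\ge c\|v\|$. Both $R(p)$ and $DR(p)v$ equal $DR(p_*)v+o(\|v\|)$. Hence $\langle\nabla J(p),v\rangle\ge c\|v\|^2$, and $\|\nabla J(p)\|\ge c\|v\|\ge c\|R(p)\|$.

\begin{lemma}[cf.\ Ref.~\onlinecite{Absil}]\label{lem:desc}
Apply Eqs.~\eqref{eq:iter} and \eqref{eq:armijo} to a $C^2$ function $\mathcal E$ whose first two derivatives are bounded by $C_0$ on the unit ball about $p_*$. Assume $\mathcal E_k:=\mathcal E(p_k)\ge0$ for all $k$. At any step with $\|p_k-p_*\|\le\frac12$ and $\|\nabla\mathcal E(p_k)\|\ge\kappa\mathcal E_k^{1-\alpha}$,
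\begin{equation}\label{eq:step}
\|p_{k+1}-p_k\|\le\frac{2}{\alpha\kappa}\big(\mathcal E_k^\alpha-\mathcal E_{k+1}^\alpha\big),\qquad \mathcal E_{k+1}\le\mathcal E_k-c\kappa^2\mathcal E_k^{2-2\alpha},
\end{equation}
where $c$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By Taylor's theorem, every $\tau\le1/(2C_0)$ passes the test \eqref{eq:armijo}. So $\tau_k$ is bounded below, which gives the second inequality. If $\mathcal E_k=0$, the iteration is stationary. Otherwise concavity gives
\[
\mathcal E_k^\alpha-\mathcal E_{k+1}^\alpha\ge\alpha\mathcal E_k^{\alpha-1}(\mathcal E_k-\mathcal E_{k+1})\ge\tfrac\alpha2\mathcal E_k^{\alpha-1}\|\nabla\mathcal E(p_k)\|\,\|p_{k+1}-p_k\|,
\]
which gives the first.
\end{proof}

While these hypotheses hold, the path from $p_j$ onward has length at most $2\mathcal E_j^\alpha/(\alpha\kappa)$. If the gradient inequality holds on a ball of radius $r\le\frac12$, the iterates therefore stay in that ball once
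\begin{equation}\label{eq:capture}
\|p_j-p_*\|+2\mathcal E_j^\alpha/(\alpha\kappa)<r .
\end{equation}
For $\alpha=\frac12$, the values $\mathcal E_k$ then decay geometrically. For $\alpha<\frac12$, convexity and Eq.~\eqref{eq:step} show that $\mathcal E_k^{-(1-2\alpha)}$ increases by at least a fixed amount per step. Hence $\mathcal E_{j+k}\le Ck^{-1/(1-2\alpha)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)--(d)]
(b) Suppose a subsequence of $z_k$ is bounded. Along it the steps $\tau_k$ are bounded below. Since $J(p_k)-J(p_{k+1})\to0$, the gradients tend to zero along it. Lemma~\ref{lem:comp} gives a critical accumulation point $p_*$, modulo $2\pi$, and $J(p_k)$ decreases to $J(p_*)$. After a shift of $p_*$ by a period, condition \eqref{eq:capture} holds at some step for $\mathcal E=J-J(p_*)$. The path then has finite length, and its limit is critical.

(c) By Lemma~\ref{lem:comp}, the zeros with $\|z\|\le\rho$ form a compact set modulo $2\pi$. Each has an open neighborhood on which Eq.~\eqref{eq:capture} holds with $\mathcal E=J$. Choose a finite subcover, and let $\alpha$ be the smallest of its exponents. For small $\delta\le1$, every point with $\|z\|\le\rho$ and $J\le\delta$ lies in this cover. Otherwise there would be a bounded sequence outside the cover with $J\to0$, and hence $\nabla J\to0$. By Lemma~\ref{lem:comp} it would accumulate at a zero outside the cover, which is impossible. The assertions now follow from Lemma~\ref{lem:desc} and the exponent $\frac12$ at regular zeros.

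(d) We show that $DR(p)$ is onto for every $p$. Then $DR^*R=0$ implies $R=0$. The same mechanism underlies the least-squares method of Ref.~\onlinecite{Lemoine} for initial value problems.

The range is closed, so it suffices to reach every compactly supported $g\in Y$. Let $v$ solve $v_s-Df(u)v=g/w$ and vanish before the support of $g$. Put $\eta_n=\|u-k_+\|_{Z(I_n)}$, so that $\sum_{n\ge0}w(n)^2\eta_n^2<\infty$. For large $n$, Eqs.~\eqref{eq:bil} and \eqref{eq:energy} give
\[
|v(n+1)-\Phi_+(n+1,n)v(n)|_1\le C\eta_n|v(n)|_1,
\]
where $\Phi_+$ is the propagator along $k_+$. It is uniformly bounded forward in time, because $P_{\rm u}=0$. Since $\sum_{n\ge0}\eta_n<\infty$, the discrete Gronwall inequality shows that $v(n)$ is bounded.

It follows that $\tilde g=g+w\tilde B(u-k_+,v)\in Y$, and $v_s-Df(k_+)v=\tilde g/w$. So $v$ differs from the solution of Lemma~\ref{lem:lin} by a homogeneous solution. The latter is a neutral mode plus a term that is $O(e^{-\lambda n})$ in $Z(I_n)$ as $n\to+\infty$. By Eq.~\eqref{eq:hardy}, there is a vector $\xi$ with $y=w(v-\chi_+E_+\xi)\in Z$. Then $DR(p)\big((0,\xi),y\big)=g$.
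\end{proof}

\section{Dependence on the transit time}

We prove Theorem~\ref{thm:long}. All constants in this appendix are independent of $\ell$ and $u_*$.

\emph{Bounds on derivatives.} Let $\|p-p_*\|\le1$, and mark quantities at $p_*$ by a star. Then
\[
u-k_+=(u_*-k_+^*)-(1-\chi_+)(k_+-k_+^*)+\chi_-(k_--k_-^*)+(z-z_*)/w .
\]
The definitions give
\[
w\chi_+\le2e^{\gamma(s-\ell)},\qquad \chi_-\le1-\chi_+\le\min\{1,e^{-2\gamma(s-\ell)}\},\qquad \chi_+'=2\gamma\chi_+(1-\chi_+).
\]
Hence $w\chi_+'$, $w\chi_+(1-\chi_+)$ and $w\chi_+\chi_-$ are at most $Ce^{-\gamma|s-\ell|}$. By Eq.~\eqref{eq:transit}, the field $w\chi_+(u-k_+)$ is bounded in $L^2(\R;W)$. The corresponding bounds hold at the other end. These quantities control Eq.~\eqref{eq:dtheta} and its phase derivatives.

The remaining derivatives are $\Lambda$, $D_z\partial_{\theta_\pm}R=-\chi_\pm\tilde B(\cdot,E_\pm)$ and $D_z^2R=-w^{-1}\tilde B$. They are bounded by Eqs.~\eqref{eq:B} and \eqref{eq:bil}. So $\|DR\|+\|D^2R\|\le C$ on the unit ball about $p_*$.

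\emph{A right inverse.} Given $g\in Y$, take $v=y/w+Ea$ from Lemma~\ref{lem:lin} along $u_*$. Then
\[
\sup|a|\le\|1/w\|_{L^2}\|wa'\|_{L^2}\le C\sqrt\ell\,\|g\|.
\]
Set $a_\pm=a(\pm\infty)$, $\xi_\pm=\Gamma_\pm a_\pm$ and
\[
\tilde y=y+w\,\big[Ea-\chi_-E_-\xi_--\chi_+E_+\xi_+\big].
\]
On $|s|\le\ell$ we have $w\le2$, so the second term has $L^2(W)$ norm at most $C\ell\|g\|$ there. On $s\ge\ell$ the bracket equals
\[
E(a-a_+)+(E-E_+\Gamma_+)a_++(1-\chi_+)E_+\xi_+-\chi_-E_-\xi_- .
\]
By Eqs.~\eqref{eq:hardy} and \eqref{eq:transit}, its weighted norm there is at most $C\sqrt\ell\|g\|$. The region $s\le-\ell$ is treated in the same way.

By construction, $\Lambda\tilde y+\partial_\theta R\,\xi=w[v_s-Df(u_*)v]=g$, and this equation also bounds $\tilde y_s$. Thus $DR(p_*)(\xi,\tilde y)=g$ with $\|(\xi,\tilde y)\|\le C\ell\|g\|$.

\emph{Conclusion.} By duality, $\|DR(p_*)^*g\|\ge c\ell^{-1}\|g\|$ for all $g\in Y$. The bound on $D^2R$ extends this, with a smaller constant, to a ball of radius $r=c/\ell$. On that ball $\|\nabla J\|\ge c\ell^{-1}J^{1/2}$. Since $J(p_0)^{1/2}\le C\|p_0-p_*\|$, condition \eqref{eq:capture} holds when $\|p_0-p_*\|\le c\ell^{-2}$. Lemma~\ref{lem:desc}, with $\alpha=\frac12$ and $\kappa=c/\ell$, gives both estimates. \qed

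\section{Convergence of the discretization}
\label{app:disc}

We prove Theorem~\ref{thm:disc}. The aim is to transfer Eq.~\eqref{eq:LS} to $X_h$ with constants independent of the resolution. Because the zero set may be singular, we compare discrete curves with a larger, finite-dimensional set.

\subsection{A comparison set}

Let $\Lambda_*=D_zR(p_*)$. The inequality $\|\Lambda_*y\|^2+\|Qy\|^2\ge c\|y\|^2$ holds when $Q$ is the orthogonal projection of $Z$ onto $\ker\Lambda_*$. It persists for projections close to that one in norm. By density, we may take $Q$ to be an orthogonal projection whose range has an orthonormal basis of finitely many fields $\varphi_j$, each a finite sum of products of a Hermite function of $s$ and an eigenvector of $A$.

Put $P(\theta,z)=(\theta,Qz)$ and $\Psi(p)=\nabla J(p)+P(p-p_*)$. Then $D\Psi(p_*)=DR^*DR+P$ is coercive. So $0<\beta_1\le D\Psi\le\beta_2$ on a ball about $p_*$. For small $r$ and $\|p-p_*\|\le r$, the inverse function theorem gives a unique $\hat p$ in that ball with $\Psi(\hat p)=P(p-p_*)$. It satisfies
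\begin{equation}\label{eq:hat}
\nabla J(p)=\Psi(p)-\Psi(\hat p),\qquad \nabla J(\hat p)\in\operatorname{ran}P,\qquad \|\hat p-p_*\|\le r/\beta_1 .
\end{equation}
The set $\mathcal M$ of these points $\hat p$ contains $p_*$. It is compact because $P$ has finite rank. Therefore
\begin{equation}\label{eq:epsN}
\eps_N:=\sup_{(\theta,z)\in\mathcal M}\operatorname{dist}_Z\big(z,H^1(\R;H_N)\big)\to0 .
\end{equation}

\begin{lemma}\label{lem:reg}
If $r$ is small, there is $\varrho\in(0,\frac14]$ such that, uniformly for $(\theta,z)\in\mathcal M$,
\[
\|\partial_s^nz\|_Z\le Cn!\,\varrho^{-n},\qquad \Theta(t):=\int_{|s|>t}\big(|z_s|^2+|z|_2^2\big)\,\d s\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\nabla_zJ(\theta,z)$, which lies in $\operatorname{ran}Q$. For the first bound we use Angenent's parameter trick \cite{Angenent}. Write $y^\sigma=y(\cdot+\sigma)$ and $J^\sigma(\theta,y)=J(\theta,y^{-\sigma})$. The cost $J^\sigma$ is given by Eq.~\eqref{eq:R} with shifted coefficients, so it is analytic in $(\sigma,\theta,y)$. Shifts are unitary on $Z$. For real $\sigma$, the field $y=z^\sigma$ therefore solves
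\[
\nabla_zJ^\sigma(\theta,y)+Qy=\zeta^\sigma+\sum_j\langle z,\varphi_j^{-\sigma}\rangle_Z\,\varphi_j .
\]
At $(0,\theta_*,z_*)$, the $y$-derivative of the left side is the invertible operator $\Lambda_*^*\Lambda_*+Q$. The right side extends to an entire function of $\sigma$, which is within $C(r+|\sigma|)$ of $Qz_*$ for $|\sigma|\le1$. For real $\sigma$ we also have $\|z^\sigma-z_*\|\le\|z-z_*\|+\|z_*^\sigma-z_*\|$, which is uniformly small. By the analytic implicit function theorem and its uniqueness statement, $\sigma\mapsto z^\sigma\in Z$ extends holomorphically to a fixed disc, with a uniform bound. Cauchy's estimates give the first claim.

For the second, let $\phi$ be the piecewise linear cutoff equal to $0$ on $|s|\le t$ and to $1$ on $|s|\ge t+1$. Consider the identity $\langle R,\Lambda(\phi^2z)\rangle_Y=\langle\zeta,\phi^2z\rangle_Z$. Every term containing $b_\theta$, $w^{-1}B$ or $\zeta$ is $O(e^{-\gamma t})$. Hence
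\[
\|L_\theta(\phi z)\|_Y^2-\|\phi'z\|_Y^2=\langle L_\theta z,L_\theta(\phi^2z)\rangle_Y\le Ce^{-\gamma t}.
\]
For large $t$, the operator $L_\theta$ is a small perturbation of the invertible $L^\pm$ on fields supported in $\pm s\ge t$, uniformly in $\theta$. So $\|\phi z\|_Z\le C\|L_\theta(\phi z)\|_Y$, and
\[
\Theta(t+1)\le C\,[\Theta(t)-\Theta(t+1)]+Ce^{-\gamma t}.
\]
Thus $\Theta(t+1)\le\frac{C}{C+1}\Theta(t)+e^{-\gamma t}$, which gives exponential decay.
\end{proof}

For the KSE, the first argument also applies to shifts in $x$. These are unitary, and the $\varphi_j$ are trigonometric polynomials in $x$. The end states lie on the global attractor, whose elements are analytic and uniformly bounded in a fixed strip in $x$ \cite{Collet}. Their Fourier coefficients in $(\theta,x)$ thus decay exponentially in each index, uniformly in the other, so $K_\pm$ is jointly analytic. We obtain $\|\partial_x^nz\|_Z\le C^{n+1}n!$, and hence $\eps_N\le Ce^{-cN}$.

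\subsection{Approximation and quadrature errors}

Convolve the indicator of $[-3T/4,3T/4]$ a total of $T$ times with the uniform probability density on $[-\frac14,\frac14]$. The resulting Ehrenpreis cutoff $\psi$ equals $1$ on $|s|\le T/2$ and vanishes on $|s|\ge T$. It satisfies $|\psi^{(j)}|\le4^j$ for $j\le T$. For $(\theta,z)\in\mathcal M$, Lemma~\ref{lem:reg} and Leibniz's rule give
\[
\|(1-\psi)z\|_Z\le Ce^{-cT},\qquad \|\partial_s^n(\psi z)\|_Z\le Cn!\,\varrho^{-n}\quad(n<T).
\]
Let $S_M$ truncate the sine series on $[-T,T]$. Take $n=\lfloor\varrho T/2\rfloor$. Since $\mu_M=\pi T/2$, Parseval's identity yields
\[
\|(1-S_M)(\psi z)\|_Z\le Cn!\,(\varrho\mu_M)^{-n}\le C\pi^{-n}.
\]
The map $y\mapsto S_M(\psi y)$ is bounded on $Z$ uniformly in $T$. It sends $H^1(\R;H_N)$ to fields of the form \eqref{eq:sine}. So the orthogonal projection $\Pi$ of $X$ onto $X_h$ satisfies
\begin{equation}\label{eq:approx}
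\|(1-\Pi)\hat p\|\le C(e^{-cT}+\eps_N)\qquad\text{for }\hat p\in\mathcal M .
\end{equation}

We turn to the quadrature. Decrease $\varrho$ so that the coefficients in Eq.~\eqref{eq:R} and their first two phase derivatives are holomorphic and bounded for $|\operatorname{Im}s|\le\varrho$. In this strip, a sine polynomial \eqref{eq:sine} satisfies
\[
|z_s(s)|+|z(s)|_2\le C\sqrt T\,e^{\pi\varrho T/2}\|z\|_Z .
\]
The integrands of $J$ and of its first two variations have total degree at most four in such fields. On bounded subsets of $X_h$, they are therefore bounded in the strip by $CT^2e^{2\pi\varrho T}$, independently of $N$.

For a function holomorphic and bounded by $1$ in the Bernstein ellipse of parameter $\rho_0$, the $n$-point Gauss rule has error at most $C(\rho_0)\rho_0^{-2n}$ (Theorem 19.3 of Ref.~\onlinecite{Trefethen}). On a unit interval we may take $\log\rho_0=\operatorname{arsinh}2\varrho\ge1.9\varrho$. With $n=2T$, the total error is at most $CT^3e^{(2\pi-7.6)\varrho T}$.

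The omitted part of the cost is $\frac12\int_{|s|>T}|b_\theta|^2\,\d s$. It is $O(e^{-2\gamma T})$, together with its first two derivatives. Choosing $c$ small enough in the definition of $\eps$, we obtain
\begin{equation}\label{eq:quad}
\|J_h-J|_{X_h}\|_{C^2}\le C\eps^2\qquad\text{on bounded sets.}
\end{equation}

\subsection{A gradient inequality uniform in the resolution}

Take $r$ small enough for Eq.~\eqref{eq:LS}, and let $p\in X_h$ with $\|p-p_*\|\le r$. By Eq.~\eqref{eq:hat}, $\|\nabla J(p)\|\le\beta_2\|p-\hat p\|$. Since $(1-\Pi)p=0$, we also have
\begin{align*}
\beta_1\|p-\hat p\|^2&\le\langle\nabla J(p),p-\hat p\rangle\\
&=\langle\Pi\nabla J(p),p-\hat p\rangle-\langle\nabla J(p),(1-\Pi)\hat p\rangle\\
&\le\big(\|\Pi\nabla J(p)\|+\beta_2\|(1-\Pi)\hat p\|\big)\|p-\hat p\| .
\end{align*}
With Eq.~\eqref{eq:approx}, this gives $\|\nabla J(p)\|\le C(\|\Pi\nabla J(p)\|+\eps)$. We combine it with Eqs.~\eqref{eq:LS} and \eqref{eq:quad}, using $2(1-\alpha)\ge1$ and $\eps\le1$:
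\begin{equation}
J_h(p)^{1-\alpha}\le C_1\big(\|\nabla J_h(p)\|+\eps\big).
\end{equation}

Let $\delta\ge(2C_1\eps)^{1/(1-\alpha)}$. As long as $J_h>\delta$, it follows that $\|\nabla J_h\|\ge J_h^{1-\alpha}/(2C_1)$. By Eq.~\eqref{eq:quad}, the first two derivatives of $J_h$ are uniformly bounded. So Lemma~\ref{lem:desc} applies on $X_h$ with constants independent of $M$ and $N$.

We have $J_h(p_0)\le C(r_0^2+\eps_0^2)$. Choose $r_0$ and then $\eps_0$ small. By Eq.~\eqref{eq:approx}, $\Pi p_*$ is then an admissible starting point. By the path length bound, all iterates up to and including the first with $J_h\le\delta$ stay in a neighborhood of $p_*$ on which Eq.~\eqref{eq:capture} holds for $J$. The decay rates following Lemma~\ref{lem:desc} give the stated numbers of steps.

At the final iterate, $J\le\delta+C\eps^2\le C\delta$. The exact descent started there converges to a zero along a path of length at most $C\delta^\alpha$. This proves the error bound. \qed

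\begin{thebibliography}{99}
\bibitem{Kawahara} G. Kawahara, M. Uhlmann, and L. van Veen, Annu. Rev. Fluid Mech. \textbf{44}, 203 (2012).
\bibitem{vanVeen} L. van Veen and G. Kawahara, Phys. Rev. Lett. \textbf{107}, 114501 (2011).
\bibitem{CDS} P. Cvitanovi\'c, R. L. Davidchack, and E. Siminos, SIAM J. Appl. Dyn. Syst. \textbf{9}, 1 (2010).
\bibitem{Farano} M. Farano, S. Cherubini, J.-C. Robinet, P. De Palma, and T. M. Schneider, J. Fluid Mech. \textbf{858}, R3 (2019).
\bibitem{Beyn} W.-J. Beyn, IMA J. Numer. Anal. \textbf{10}, 379 (1990).
\bibitem{Pampel} T. Pampel, Numer. Math. \textbf{90}, 309 (2001).
\bibitem{Dieci} L. Dieci and J. Rebaza, BIT Numer. Math. \textbf{44}, 41 (2004).
\bibitem{BHKZ} W.-J. Beyn, T. H\"uls, J.-M. Kleinkauf, and Y. Zou, Int. J. Bifurcation Chaos \textbf{14}, 3385 (2004).
\bibitem{Barcelona} M. Barcelona, \`A. Haro, and J.-M. Mondelo, arXiv:2611.15361 (2026).
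\bibitem{Cadiot} M. Cadiot, arXiv:2612.09214 (2026).
\bibitem{Lan} Y. Lan and P. Cvitanovi\'c, Phys. Rev. E \textbf{69}, 016217 (2004).
\bibitem{Dong} C. Dong and Y. Lan, Phys. Lett. A \textbf{378}, 705 (2014).
\bibitem{Farazmand} M. Farazmand, J. Fluid Mech. \textbf{795}, 278 (2016).
\bibitem{Azimi} S. Azimi, O. Ashtari, and T. M. Schneider, Phys. Rev. E \textbf{105}, 014217 (2022).
\bibitem{AS} O. Ashtari and T. M. Schneider, arXiv:2301.11704; Chaos \textbf{33}, 073134 (2023).
\bibitem{ASwall} O. Ashtari and T. M. Schneider, J. Fluid Mech. \textbf{977}, A7 (2023).
\bibitem{Burton} T. Burton, S. Symon, and D. Lasagna, arXiv:2509.02463 (2025).
\bibitem{Lasagna} D. Lasagna and T. Burton, arXiv:2611.16512 (2026).
\bibitem{ETO} C. Esteve-Yag\"ue, R. Tsai, and S. Osher, arXiv:2609.35716 (2026).
\bibitem{Lloyd} D. J. B. Lloyd and A. Scheel, SIAM J. Appl. Dyn. Syst. \textbf{16}, 252 (2017).
\bibitem{Neuberger} J. W. Neuberger, \emph{Sobolev Gradients and Differential Equations} (Springer, 1997).
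\bibitem{Yang} J. Yang, Stud. Appl. Math. \textbf{134}, 420 (2015).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981).
\bibitem{Palmer} K. J. Palmer, J. Differential Equations \textbf{55}, 225 (1984).
\bibitem{Simon} L. Simon, Ann. of Math. \textbf{118}, 525 (1983).
\bibitem{Absil} P.-A. Absil, R. Mahony, and B. Andrews, SIAM J. Optim. \textbf{16}, 531 (2005).
\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis} (North-Holland, 1977).
\bibitem{Feehan} P. M. N. Feehan and M. Maridakis, J. Reine Angew. Math. \textbf{765}, 35 (2020).
\bibitem{Lemoine} J. Lemoine and A. M\"unch, arXiv:1909.05034 (2019).
\bibitem{Angenent} S. B. Angenent, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115}, 91 (1990).
\bibitem{Collet} P. Collet, J.-P. Eckmann, H. Epstein, and J. Stubbe, Physica D \textbf{67}, 321 (1993).
\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, 2013).
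\end{thebibliography}

\end{document}
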